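\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Tl}{T_{\sigma,\ell}}
\newcommand{\Treg}{T^{\rm reg}_{\sigma,\ell}}
\newcommand{\Pl}{P^\sigma_\ell}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
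\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An elementary proof of the Verlinde formula for diagram automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hong expressed the trace of a diagram automorphism on a space of conformal blocks by a Verlinde formula for the orbit Lie algebra. We give a short proof that uses no cohomology, and in particular does not use Teleman's vanishing theorem. Many three-point traces are traces on tensor product multiplicity spaces of a finite dimensional Levi subalgebra, and associativity determines the rest. The proof also shows that for $sl_{2n+1}$ at even level the original statement needs a sign, which we determine.
\end{abstract}

\tableofcontents

\section{Introduction}

Tsuchiya, Ueno and Yamada \cite{TUY} attach a space of conformal blocks to a simple Lie algebra, a level, and a stable pointed curve labelled by dominant weights. Its dimension is given by the Verlinde formula \cite{V}, which was proved by Faltings \cite{Fa} for the classical types and $G_2$, and by Teleman \cite{Te} in general. Diagram automorphisms act on these spaces. A formula of the same shape for their traces was predicted by Fuchs and Schweigert \cite{FS} and obtained by Hong \cite{Ho1}. In this paper we give an elementary proof of the trace formula.

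Let $\fg$ be a complex simple Lie algebra with a nontrivial diagram automorphism $\sigma$. Write $P$ and $Q$ for its weight and root lattices, $\theta$ for its highest root, and $\check h$ for its dual Coxeter number. We call $|\lambda|=\la\lambda,\check\theta\ra$ the \emph{level} of a weight $\lambda$. Fix an integer $\ell\geq1$, and let $P_\ell$ be the set of dominant weights of level at most $\ell$. A superscript $\sigma$ denotes fixed points.

For $\lambda\in P_\ell$, let $V_\lambda\subset\CH_\lambda$ be the irreducible $\fg$-module of highest weight $\lambda$ and the corresponding integrable module of level $\ell$. As in \cite{Ho1}, for $\lambda\in\Pl$ we let $\sigma$ act on both by the unique compatible operator that fixes the highest weight vector. This defines an action of $\sigma$ on the space of conformal blocks $V_{\fg,\ell,\vec\lambda}(C,\vec p)$ when all the labels lie in $\Pl$.

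The lattice $P^\sigma$ is the weight lattice of the orbit Lie algebra $\fg_\sigma$ (Section \ref{roots}). Let $W_\sigma$ and $\Phi_\sigma$ be the Weyl group and the root system of $\fg_\sigma$. Let $T_\sigma$ be a maximal torus of the simply connected group with Lie algebra $\fg_\sigma$, and let $\chi_\lambda$ be its irreducible character of highest weight $\lambda$. Put
\[
\Delta_\sigma=\prod_{\alpha\in\Phi_\sigma}(e^\alpha-1),\qquad
\Tl=\{t\in T_\sigma\mid e^\alpha(t)=1\text{ for all }\alpha\in(\ell+\check h)Q^\sigma\},
\]
and let $\Treg$ be the set of regular elements of $\Tl$. Here $Q^\sigma$ is the weight lattice of $\fg_\sigma$ if $\fg=sl_{2n+1}$, and its root lattice otherwise.

Finally we define a character $\eta:P^\sigma\to\{\pm1\}$. It is trivial unless $\fg=sl_{2n+1}$. In that case $\fg_\sigma=sp_{2n}$, and $\eta(\lambda)$ is the value of $e^\lambda$ at $-1\in Sp_{2n}$. Explicitly,
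\[
\eta(l_1,\dots,l_n,0,-l_n,\dots,-l_1)=(-1)^{l_1+\dots+l_n}.
\]

\begin{theorem}\label{main}
For every stable $k$-pointed curve $(C,\vec p)$ of genus $g$ and all $\lambda_1,\dots,\lambda_k\in\Pl$,
\begin{equation}\label{formula}
\tr\big(\sigma\,|\,V_{\fg,\ell,\vec\lambda}(C,\vec p)\big)
=\eta(\lambda_1+\dots+\lambda_k)\,|\Tl|^{g-1}\sum_{t\in\Treg/W_\sigma}
\frac{\chi_{\lambda_1}(t)\cdots\chi_{\lambda_k}(t)}{\Delta_\sigma(t)^{g-1}}.
\end{equation}
\end{theorem}

\begin{remark}\label{signremark}
Theorem 1.2 of \cite{Ho1} is formula \eqref{formula} without the factor $\eta$. The two statements coincide unless $\fg=sl_{2n+1}$ and $\ell$ is even. Indeed, for $\fg=sl_{2n+1}$ and odd $\ell$ we have $-1\in\Tl$, and the substitution $t\mapsto-t$ shows that the sum vanishes whenever the factor is $-1$.

For $sl_{2n+1}$ at even level the factor cannot be omitted. In Example \ref{counter} the trace is $1$, while the formula without $\eta$ gives $-1$. The discrepancy is a matter of normalization: if the action of $\sigma$ on each $\CH_\lambda$ is multiplied by $\eta(\lambda)$, then Theorem \ref{main} gives the formula of \cite{Ho1} exactly as printed, in every type and at every level. A twist of the same kind appears in a positivity conjecture of Ginory \cite{Gi}.
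\end{remark}

Factorization reduces Theorem \ref{main} to three points on $\bbP^1$, and this is where the difficulty lies. Hong computes the three-point trace as an Euler characteristic. This requires Teleman's vanishing theorem, the affine Borel--Weil--Bott theorem and the affine BGG resolution, together with a determination of the action of $\sigma$ on the relevant cohomology groups. We know of no other proof. The later papers \cite{Ho2} and \cite{DM} take Hong's result as an input.

Our argument has two steps. A three-point space is the quotient of a weight space of $V_\mu$ by one relation for each vertex of the affine Dynkin diagram. If one of these relations is vacuous, then the space is a multiplicity space for a finite dimensional Levi subalgebra, and Jantzen's twining formula computes the trace (Section \ref{levi}). This always happens when $|\mu|\leq2$. In the second step (Section \ref{fusion}) we use the commutativity of the fusion operators. This finishes the proof at once, except for triality and for $E_6$, where there are altogether three fundamental weights of level greater than $2$. These are treated by a minimal counterexample argument. Apart from textbook Lie theory, the only results we use are the basic theorems of \cite{TUY} and Jantzen's formula, both of which are also used in \cite{Ho1}.

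Several of the ideas have earlier sources. The plan of computing only the products with fundamental weights is that of Faltings \cite{Fa}; see also \cite{Be}. He applied it in the types where all of these weights have level at most $2$. The description of three-point spaces by relations was conjectured by Walton \cite{Wa} and proved by Feingold and Fredenhagen \cite{FF}, who also noted that the relation at the affine vertex can be vacuous. The passage from dimensions to traces in the factorization rules follows \cite{Ho1}, and the Fourier analysis of Section \ref{characters} is standard (compare \cite{Be,Ho2}). The use of associativity in Section \ref{fusion} is in the spirit of the reconstruction theorem of Kontsevich and Manin \cite{KM}. What appears to be new is the reduction at an arbitrary vertex and its use for the weights of level $3$ and $4$.

\section{Orbit Lie algebras and their characters}

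\subsection{Root systems}\label{roots}
The Lie algebra $\fg$ is simply laced. Let $\fh$ be its Cartan subalgebra, $W$ its Weyl group, and $I$ the vertex set of its Dynkin diagram. We use the usual notation $\alpha_i,\check\alpha_i,\omega_i,\rho$. Put $\hat I=I\sqcup\{0\}$, with $\sigma(0)=0$, $\alpha_0=-\theta$ and $\check\alpha_0=-\check\theta$. The \emph{labels} of a weight $\lambda$ are
\[
\lambda(i)=\la\lambda,\check\alpha_i\ra\quad(i\in I),\qquad \lambda(0)=\ell-|\lambda|.
\]

For a $\sigma$-orbit $\imath\subset I$, put $\omega_\imath=\sum_{i\in\imath}\omega_i$. Put $\alpha_\imath=\sum_{i\in\imath}\alpha_i$, except that this sum is doubled if $\imath$ is a pair of adjacent vertices. These are the fundamental weights and simple roots of $\fg_\sigma$. Its Weyl group is $W_\sigma=W^\sigma$, and its Weyl vector is $\rho$. From now on, a \emph{fundamental weight} means one of the $\omega_\imath$, and $<$ is the dominance order of $\fg_\sigma$. The possibilities are as follows.
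\[
\begin{array}{c|ccccc}
\fg&A_{2n-1}&A_{2n}&D_n\ (\sigma^2=1)&D_4\ (\sigma^3=1)&E_6\\ \hline
\fg_\sigma&B_n&C_n&C_{n-1}&G_2&F_4\\
\text{levels of the }\omega_\imath&\leq2&2&\leq2&2,3&2,2,3,4
\end{array}
\]

We record three standard facts.
\begin{enumerate}
\item[(R1)] We have $-1\in W_\sigma$. Hence $V_\lambda$ is self-dual for $\sigma$-invariant $\lambda$, and $\chi_\lambda$ is real on $\Tl$.
\item[(R2)] The character $\eta$ is trivial on $\Phi_\sigma$, and $\sigma$ acts on the root spaces $\fg_{\pm\theta}$ by $\eta(\theta)$. (The root $\theta$ is $W_\sigma$-conjugate to a $\sigma$-fixed simple root, except in type $A_{2n}$. There it is conjugate to $\alpha_n+\alpha_{n+1}$, and $\sigma[e_n,e_{n+1}]=-[e_n,e_{n+1}]$.)
\item[(R3)] A product of irreducible characters of $\fg_\sigma$ whose highest weights add up to $\lambda\in\Pl$ equals $\chi_\lambda$ plus a combination of the $\chi_{\lambda'}$ with $\lambda'<\lambda$. These $\lambda'$ lie in $\Pl$, because $|\alpha_\imath|\geq0$ for all $\imath\subset I$.
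\end{enumerate}

\subsection{Affine Weyl groups}\label{weyl}
The group $\hat W=W\ltimes(\ell+\check h)Q$ acts on $P_\bbR=P\otimes\bbR$. It is generated by the reflections $s_i$, $i\in\hat I$, in the walls of the alcove
\[
\CA=\{x\in P_\bbR\mid\la x,\check\alpha_i\ra>0\text{ for }i\in I,\ |x|<\ell+\check h\},
\]
and it permutes the alcoves simply transitively \cite[Chapter 4]{Hu}. We have $P\cap\CA=\rho+P_\ell$. Put $w\star\lambda=w(\lambda+\rho)-\rho$, so that
\begin{equation}\label{dot}
s_i\star\lambda=\lambda-(\lambda(i)+1)\alpha_i\qquad(i\in\hat I).
\end{equation}

The fixed subgroup is $\hat W^\sigma=W_\sigma\ltimes(\ell+\check h)Q^\sigma$. For $w\in\hat W^\sigma$, let $\varepsilon(w)$ be the determinant of the linear part of $w$ on $P_\bbR^\sigma$. For $J\subsetneq\hat I$, let $\hat W_J$ be the finite group generated by the $s_j$, $j\in J$.

If $\imath\subset\hat I$ is a $\sigma$-orbit, then the longest element $s_\imath$ of $\hat W_\imath$ acts on $P^\sigma_\bbR$ as the reflection in the corresponding wall of the simplex $\CA^\sigma$. It moves each point of $P^\sigma$ by an integer multiple of $\alpha_\imath$, where $\alpha_{\{0\}}=\alpha_0$. If $J$ is $\sigma$-stable, then $\hat W_J^\sigma$ is generated by the $s_\imath$ with $\imath\subset J$ \cite[\S1]{St}.

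\subsection{Characters on $\Tl$}\label{characters}
Let $\CF$ be the algebra of complex functions on $\Treg/W_\sigma$, with the symmetric bilinear form
\[
(f,f')=\frac1{|\Tl|}\sum_{t\in\Treg/W_\sigma}f(t)f'(t)\Delta_\sigma(t).
\]
We regard the characters $\chi_\mu=\sum_\beta m_\mu(\beta)e^\beta$ as elements of $\CF$.

\begin{lemma}\label{fourier}
\begin{enumerate}
\item The $\chi_\lambda$ with $\lambda\in\Pl$ form an orthonormal basis of $\CF$, and $\sum_{\lambda\in\Pl}\chi_\lambda^2=|\Tl|/\Delta_\sigma$.
\item For $\lambda,\mu,\nu\in\Pl$,
\begin{equation}\label{KW}
(\chi_\lambda\chi_\mu,\chi_\nu)=\sum_{w\in\hat W^\sigma}\varepsilon(w)\,m_\mu(\nu-w\star\lambda).
\end{equation}
\item If $\lambda\in P^\sigma$ and $s_0\star\lambda$ are both dominant, then $\chi_{s_0\star\lambda}=-\chi_\lambda$ in $\CF$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in P^\sigma$ put $A_x=\sum_{w\in W_\sigma}\varepsilon(w)e^{wx}$. On $\Tl$ we have
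\[
\chi_\lambda A_\rho=A_{\lambda+\rho},\qquad\Delta_\sigma=|A_\rho|^2,\qquad
A_{wx}=\varepsilon(w)A_x\quad(w\in\hat W^\sigma).
\]
This gives (3). The regular elements are those where $A_\rho\neq0$, and $W_\sigma$ acts freely on them because the group is simply connected. Using (R1) and antisymmetry, we get
\[
(\chi_\lambda\chi_\mu,\chi_\nu)
=\frac1{|W_\sigma||\Tl|}\sum_{t\in\Tl}\big(A_{\lambda+\rho}\,\chi_\mu\,\overline{A_{\nu+\rho}}\big)(t)
=\frac1{|\Tl|}\sum_{t\in\Tl}\big(A_{\lambda+\rho}\,\chi_\mu\,e^{-\nu-\rho}\big)(t).
\]
The character group of $\Tl$ is $P^\sigma/(\ell+\check h)Q^\sigma$, so (2) follows. For $\mu=0$ we obtain orthonormality, since $\lambda+\rho$ and $\nu+\rho$ lie in $\CA$.

For $f\in\CF$, the function $fA_\rho$, extended by zero, is antisymmetric on $\Tl$. It is therefore a combination of the $A_x$. A point of $\hat W^\sigma x$ nearest to $\rho$ lies in the closure of $\CA^\sigma$, since otherwise some $s_\imath$ would bring it closer. If this point is on a wall, then $A_x=0$ on $\Tl$. Otherwise $A_x=\pm A_{\lambda+\rho}$ with $\lambda\in\Pl$. Hence the $\chi_\lambda$ span $\CF$.

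The matrix with entries $\chi_\lambda(t)\sqrt{\Delta_\sigma(t)/|\Tl|}$ is thus square and has orthonormal rows. So it has orthonormal columns, which gives the last identity in (1).
\end{proof}

\subsection{The twining formula}
Let $\fl$ be a finite dimensional reductive Lie algebra, with Cartan subalgebra $\fa$, Chevalley generators $e_j,f_j,h_j$ $(j\in J)$, and Weyl group $W_\fl$. Let $\tau$ be an automorphism of finite order that preserves $\fa$ and satisfies $\tau(e_j)=e_{\tau(j)}$ and $\tau(f_j)=f_{\tau(j)}$ for a permutation $\tau$ of $J$. Fix a $\tau$-invariant $\varrho\in\fa^*$ with $\varrho(h_j)=1$ for all $j$. For $\tau$-invariant $x\in\fa^*$, put $A^\fl_x=\sum_{w\in W_\fl^\tau}\varepsilon(w)e^{wx}$, where $\varepsilon$ is the determinant on $(\fa^*)^\tau$.

Let $M$ be a finite dimensional weight module with a compatible action of $\tau$. We write $M[\beta]$ for its weight spaces and put
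\[
\ch_\tau M=\sum_{\tau(\beta)=\beta}\tr(\tau\,|\,M[\beta])\,e^\beta.
\]
This is multiplicative on tensor products.

\begin{theorem}[Jantzen \cite{Ja}]\label{jantzen}
Let $L(\Lambda)$ be the irreducible $\fl$-module with $\tau$-invariant dominant integral highest weight $\Lambda$, on which $\tau$ acts fixing the highest weight vector $v_\Lambda$. Then $A^\fl_\varrho\cdot\ch_\tau L(\Lambda)=A^\fl_{\Lambda+\varrho}$.
\end{theorem}

See also \cite{FSS}. The formula is often stated for simple $\fl$. The general case follows by taking products, since the trace of $\tau$ on a tensor product of $r$ cyclically permuted factors is the trace of $\tau^r$ on one factor. For $\fl=\fg$ the formula says that
\begin{equation}\label{twining}
\tr(\sigma\,|\,V_\mu[\beta])=m_\mu(\beta)\qquad(\mu,\beta\in P^\sigma,\ \mu\text{ dominant}).
\end{equation}
In particular, $\sigma$ fixes the lowest weight vector $v_\mu^-\in V_\mu[-\mu]$.

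\begin{lemma}\label{brauer}
For $M$ as above and $\tau$-invariant dominant integral weights $\Lambda,\Lambda'$, the trace of $\tau$ on
\[
\Big(M\Big/\sum_{j\in J}f_j^{\Lambda(h_j)+1}M\Big)[\Lambda'-\Lambda]
\]
equals $\sum_{w\in W_\fl^\tau}\varepsilon(w)\tr\big(\tau\,|\,M[\Lambda'+\varrho-w(\Lambda+\varrho)]\big)$.
\end{lemma}

\begin{proof}
Let $\fn_\fl^-$ be the subalgebra generated by the $f_j$. As an $\fn_\fl^-$-module, $L(\Lambda)$ is generated by $v_\Lambda$ with the relations $f_j^{\Lambda(h_j)+1}v_\Lambda=0$. Therefore $m\mapsto v_\Lambda\otimes m$ identifies the displayed space with the weight $\Lambda'$ part of the coinvariants $(L(\Lambda)\otimes M)_{\fn_\fl^-}$. This is the multiplicity space of $L(\Lambda')$ in $L(\Lambda)\otimes M$. Denote the trace of $\tau$ on it by $r(\Lambda')$. Isotypic components that are moved by $\tau$ do not contribute to $\ch_\tau$, so
\[
\ch_\tau L(\Lambda)\cdot\ch_\tau M=\sum_{\tau(\Lambda'')=\Lambda''}r(\Lambda'')\ch_\tau L(\Lambda'').
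\]
Multiply by $A^\fl_\varrho$, apply Theorem \ref{jantzen}, and compare the coefficients of $e^{\Lambda'+\varrho}$.
\end{proof}

\section{Conformal blocks}

\subsection{Affine Lie algebra and conformal blocks}
Let $\hat\fg=\fg((z))\oplus\bbC K$ be the affine Lie algebra, on which $\sigma$ acts fixing $z$ and $K$. Its Chevalley generators are those of $\fg$ together with
\[
e_0=f_\theta\otimes z,\qquad f_0=e_\theta\otimes z^{-1},\qquad h_0=K-\check\theta,
\]
where $e_\theta,f_\theta$ are suitably normalized root vectors for $\pm\theta$. By (R2), $\sigma$ multiplies $e_0$ and $f_0$ by $\eta(\theta)$. This is the source of the sign in \eqref{formula}.

The space $V_{\fg,\ell,\vec\lambda}(C,\vec p)$ is the space of coinvariants of $\CH_{\vec\lambda}=\CH_{\lambda_1}\otimes\dots\otimes\CH_{\lambda_k}$ under the Lie algebra $\fg(C\setminus\vec p)$ of $\fg$-valued regular functions on $C\setminus\vec p$. As usual, points labelled by $0$ are first added, if necessary, so that every component of $C$ carries a marked point. We now drop $\fg$ and $\ell$ from the notation. The following results are due to \cite{TUY}; see also \cite[Chapters 2 and 3]{Ku}, and \cite[Proposition 2.3]{Be} for the form of (1).

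\begin{theorem}\label{TUY}
\begin{enumerate}
\item Let $\vec q$ be further smooth points, labelled by $\vec\mu$, and let $\fg(C\setminus\vec p)$ act on $V_{\mu_j}$ by evaluation at $q_j$. The inclusions $V_{\mu_j}\subset\CH_{\mu_j}$ induce an isomorphism
\[
\Big(\CH_{\vec\lambda}\otimes\bigotimes_jV_{\mu_j}\Big)_{\fg(C\setminus\vec p)}\simeq V_{\vec\lambda,\vec\mu}(C,\vec p,\vec q).
\]
\item Let $\tilde C$ be the normalization of $C$ at a node, with preimages $q_\pm$. Tensoring with nonzero invariant vectors $\gamma_\mu\in V_\mu\otimes V_{\mu^*}$, where $V_{\mu^*}$ is dual to $V_\mu$, induces an isomorphism
\[
V_{\vec\lambda}(C,\vec p)\simeq\bigoplus_{\mu\in P_\ell}V_{\vec\lambda,\mu,\mu^*}(\tilde C,\vec p,q_+,q_-).
\]
\item In a family of stable pointed curves, the spaces of conformal blocks are the fibers of a vector bundle, the sheaf of coinvariants.
\end{enumerate}
\end{theorem}

\subsection{Factorization of traces}
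For a stable pointed curve $(C,\vec p)$ of genus $g$ with labels in $\Pl$, put
\[
N_g(\lambda_1,\dots,\lambda_k)=\eta(\lambda_1+\dots+\lambda_k)\,\tr\big(\sigma\,|\,V_{\vec\lambda}(C,\vec p)\big).
\]

\begin{proposition}\label{factor}
The number $N_g(\vec\lambda)$ does not depend on the curve. It is symmetric in the labels and unchanged by adding a label $0$. Moreover,
\begin{align}
N_g(\lambda_1,\dots,\lambda_k)&=\sum_{\mu\in\Pl}N_{g-1}(\lambda_1,\dots,\lambda_k,\mu,\mu)&&(g\geq1),\label{genus}\\
N_0(\lambda_1,\dots,\lambda_k)&=\sum_{\mu\in\Pl}N_0(\lambda_1,\lambda_2,\mu)\,N_0(\mu,\lambda_3,\dots,\lambda_k)&&(k\geq4).\label{split}
\end{align}
\end{proposition}

\begin{proof}
In a family, $\sigma$ is an automorphism of finite order of the sheaf of coinvariants. By Theorem \ref{TUY}(3) its eigenspaces have locally constant dimension. The moduli space of stable pointed curves is connected, so the trace is independent of the curve. Renumbering the points gives the symmetry. The isomorphism in Theorem \ref{TUY}(1) commutes with $\sigma$, so a label $0$ has no effect.

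In Theorem \ref{TUY}(2), $\sigma$ sends $\gamma_\mu$ to a multiple of $\gamma_{\sigma(\mu)}$. Hence it permutes the summands, and only those with $\mu\in\Pl$ contribute to the trace. For such $\mu$ we have $\mu^*=\mu$. Also $\sigma(\gamma_\mu)=\gamma_\mu$, because the extreme component of $\gamma_\mu$ is a nonzero multiple of the fixed vector $v_\mu\otimes v_\mu^-$. So $\sigma$ acts on this summand in the standard way. Apply this to an irreducible curve with one node, and to a union of two lines. Since $\eta(\mu)^2=1$, we get \eqref{genus} and \eqref{split}.
\end{proof}

\subsection{Three points on the projective line}
We make $V_\mu$ a module over $\fg[z,z^{-1}]\oplus\bbC K$ by evaluating at $z=1$ and letting $K$ act by zero. The next lemma is an equivariant form of the formula of \cite{Wa,FF}.

\begin{lemma}\label{three}
For $\lambda,\mu,\nu\in\Pl$ there is a $\sigma$-equivariant isomorphism
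\[
V_{\lambda,\mu,\nu}(\bbP^1,0,1,\infty)\simeq\Big(V_\mu\Big/\sum_{i\in\hat I}f_i^{\lambda(i)+1}V_\mu\Big)[\nu-\lambda].
\]
In particular $N_0(\lambda,0,\nu)=\delta_{\lambda\nu}$.
\end{lemma}

\begin{proof}
By Theorem \ref{TUY}(1), the left side is $(\CH_\lambda\otimes V_\mu\otimes V_\nu)_{\fg[z^{-1}]}$. The ideal $\hat\fg^-=z^{-1}\fg[z^{-1}]$ acts trivially on $V_\nu$. So this space is $(M\otimes V_\nu)_\fg$, where $M=(\CH_\lambda\otimes V_\mu)_{\hat\fg^-}$ is a sum of finite dimensional $\fg$-modules.

Let $\fn^-\subset\fg$ be the sum of the negative root spaces. The map $m\mapsto m\otimes v_\nu^-$ induces an isomorphism $M_{\fn^-}[\nu]\simeq(M\otimes V_\nu)_\fg$, as one sees by taking $M$ irreducible. Furthermore $M_{\fn^-}=(\CH_\lambda\otimes V_\mu)_{\hat\fn^-}$, where $\hat\fn^-=\fn^-\oplus\hat\fg^-$.

As an $\hat\fn^-$-module, $\CH_\lambda$ is generated by $v_\lambda$ with the relations $f_i^{\lambda(i)+1}v_\lambda=0$ for $i\in\hat I$ \cite[Corollary 10.4]{Ka}. Hence $v\mapsto v_\lambda\otimes v$ identifies $V_\mu/\sum_if_i^{\lambda(i)+1}V_\mu$ with $M_{\fn^-}$, shifting weights by $\lambda$. The resulting isomorphism is $v\mapsto v_\lambda\otimes v\otimes v_\nu^-$. It is equivariant because $\sigma$ fixes $v_\lambda$ and $v_\nu^-$.
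\end{proof}

\section{Reduction to a Levi subalgebra}\label{levi}

\begin{proposition}\label{local}
Let $\lambda,\mu,\nu\in\Pl$, and suppose that $\lambda(i)+\nu(i)>|\mu|-2$ for some $i\in\hat I$. Then
\[
N_0(\lambda,\mu,\nu)=(\chi_\lambda\chi_\mu,\chi_\nu).
\]
\end{proposition}

\begin{proof}
Let $\imath$ be the $\sigma$-orbit of $i$, and put $J=\hat I\setminus\imath$. For $j\in\imath$, formula \eqref{dot} gives
\[
\la\nu-s_j\star\lambda,\check\alpha_j\ra=\lambda(j)+\nu(j)+2>|\mu|.
\]
All coroots of $\fg$ are conjugate to $\check\theta$, so they take values at most $|\mu|$ on the weights of $V_\mu$. Therefore
\begin{equation}\label{notweight}
\nu-s_j\star\lambda=\nu-\lambda+(\lambda(j)+1)\alpha_j\ \text{ is not a weight of $V_\mu$, for }j\in\imath.
\end{equation}
In particular, the sum in Lemma \ref{three} may be taken over $J$ instead of $\hat I$.

We claim that the sum in \eqref{KW} may likewise be taken over $\hat W_J^\sigma$. Let $S$ be the set of $w\in\hat W$ such that $\beta=\nu-w\star\lambda$ is a weight of $V_\mu$. Let $w\in S$, and let $s\in\hat W$ be a reflection such that $sw$ is shorter than $w$. The wall of $s$ then separates $\nu+\rho\in\CA$ from $w(\lambda+\rho)\in w\CA$. So there are a root $\gamma$ of $\fg$ and integers $r$ and $p,q>0$ such that the wall is $\la\,\cdot\,,\check\gamma\ra=r$ and
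\[
\la\nu+\rho,\check\gamma\ra=r+p,\qquad\la w(\lambda+\rho),\check\gamma\ra=r-q.
\]
It follows that $\la\beta,\check\gamma\ra=p+q$ and $\nu-(sw)\star\lambda=\beta-q\gamma$. This weight lies on the $\gamma$-string through $\beta$, so $sw\in S$. Thus $S$ is closed downwards in the Bruhat order. An element outside $\hat W_J$ lies above some $s_j$ with $j\in\imath$, and $s_j\notin S$ by \eqref{notweight}. Hence $S\subset\hat W_J$. By \eqref{twining}, $m_\mu$ is supported on weights of $V_\mu$, and the claim follows.

Now let $\fl\subset\hat\fg$ be generated by $\fa=\fh\oplus\bbC K$ and the $e_j,f_j$ with $j\in J$. Since $J\neq\hat I$, this is a finite dimensional reductive Lie algebra with Weyl group $\hat W_J$, and the $\alpha_j$, $j\in J$, are linearly independent. Choose $u$ in the maximal torus of the simply connected group of $\fg$ such that
\[
e^{\alpha_j}(u)=1\quad(j\in J\setminus\{0\}),\qquad e^{\alpha_0}(u)=\eta(\theta)\quad\text{if }0\in J.
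\]
(One can take $u=1$ unless $\fg=sl_{2n+1}$.) Then $\tau=\sigma\circ\operatorname{Ad}u$ permutes the Chevalley generators of $\fl$. It acts compatibly on $V_\mu$ by $\sigma u$, which equals $e^\beta(u)\sigma$ on $V_\mu[\beta]$ for $\beta\in P^\sigma$.

Let $\Lambda_0\in\fa^*$ vanish on $\fh$ and take the value $1$ on $K$. We apply Lemma \ref{brauer} with
\[
M=V_\mu,\qquad\Lambda=\lambda+\ell\Lambda_0,\qquad\Lambda'=\nu+\ell\Lambda_0,\qquad\varrho=\rho+\check h\Lambda_0.
\]
Here $\Lambda(h_j)=\lambda(j)$ and $\Lambda'+\varrho-w(\Lambda+\varrho)=\nu-w\star\lambda$. Using Lemma \ref{three} and \eqref{twining}, and dividing by $e^{\nu-\lambda}(u)$, we obtain
\[
\tr\big(\sigma\,|\,V_{\lambda,\mu,\nu}(\bbP^1,0,1,\infty)\big)
=\sum_{w\in\hat W_J^\sigma}\varepsilon(w)\,e^{\lambda-w\star\lambda}(u)\,m_\mu(\nu-w\star\lambda).
\]
By Section \ref{weyl}, $\lambda-w\star\lambda$ is an integer combination of the $\alpha_\jmath$ for orbits $\jmath\subset J$. On each of these, evaluation at $u$ agrees with $\eta$. Hence $e^{\lambda-w\star\lambda}(u)=\eta(\lambda-w\star\lambda)$. If $m_\mu(\nu-w\star\lambda)\neq0$, then $\eta(\nu-w\star\lambda)=\eta(\mu)$ by (R2), and so $\eta(\lambda-w\star\lambda)=\eta(\lambda+\mu+\nu)$. Comparison with \eqref{KW} completes the proof.
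\end{proof}

\section{The $\sigma$-twisted fusion ring}\label{fusion}

\subsection{Two identities for $F_4$}
Let $\fg=E_6$. In Bourbaki's numbering for $E_6$ and the usual coordinates for $F_4$, the fundamental weights of $\fg_\sigma$ are
\begin{align*}
a&=\omega_2=\theta=(1,0,0,0),& b&=\omega_1+\omega_6=(1,1,0,0),\\
c&=\omega_4=(\tfrac32,\tfrac12,\tfrac12,\tfrac12),& d&=\omega_3+\omega_5=(2,1,1,0).
\end{align*}
Their levels are $2,2,3,4$. A weight $x$ is dominant when $x_1\geq x_2+x_3+x_4$ and $x_2\geq x_3\geq x_4\geq0$.

The weights of $\chi_a$ are $0$, with multiplicity $2$, and the $24$ short roots, which are the signed unit vectors and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Brauer's tensor product rule therefore reads $\chi_a\chi_\lambda=n_\lambda\chi_\lambda+\sum_\alpha\chi_{\lambda+\alpha}$. Here $\alpha$ runs over the short roots with $\lambda+\alpha$ dominant, and $n_\lambda$ is the number of short simple roots not orthogonal to $\lambda$. This gives the familiar decompositions
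\begin{align*}
\chi_a\chi_a&=\chi_{2a}+\chi_c+\chi_b+\chi_a+1,\\
\chi_a\chi_{2a}&=\chi_{3a}+\chi_{a+c}+\chi_{a+b}+\chi_{2a}+\chi_c+\chi_a,\\
\chi_a\chi_c&=\chi_{a+c}+\chi_d+\chi_{a+b}+\chi_{2a}+\chi_c+\chi_b+\chi_a.
\end{align*}
(As a check, the dimensions for $a,b,c,d,2a,a+b,a+c,3a$ are $26$, $52$, $273$, $1274$, $324$, $1053$, $4096$, $2652$.) Consequently
\begin{equation}\label{F4}
\chi_{2a}\in-\chi_c+\bbC[\chi_a,\chi_b],\qquad
\chi_{3a}=\chi_d+\chi_b+\chi_a(\chi_{2a}-\chi_c)\in\chi_d+\bbC[\chi_a,\chi_b,\chi_c].
\end{equation}

\subsection{Identification of the fusion product}
We return to an arbitrary pair $(\fg,\sigma)$.

\begin{theorem}\label{threepoint}
For all $\lambda,\mu,\nu\in\Pl$ we have $N_0(\lambda,\mu,\nu)=(\chi_\lambda\chi_\mu,\chi_\nu)$.
\end{theorem}

\begin{proof}
For $\mu\in\Pl$, define operators $F_\mu$ and $E_\mu$ on $\CF$ by
\[
(F_\mu\chi_\lambda,\chi_\nu)=N_0(\lambda,\mu,\nu)\quad(\lambda,\nu\in\Pl),\qquad E_\mu f=F_\mu f-\chi_\mu f.
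\]
We must show that $E_\mu=0$. The operator $E_\mu$ is symmetric, and $E_\mu1=0$ by Lemma \ref{three} and the symmetry of $N_0$. Proposition \ref{local} says that
\begin{equation}\label{support}
(E_\mu\chi_\lambda,\chi_\nu)\neq0\quad\Longrightarrow\quad\lambda(i)+\nu(i)\leq|\mu|-2\ \text{ for all }i\in\hat I.
\end{equation}
By \eqref{split} we have $(F_\mu F_{\mu'}\chi_\lambda,\chi_\nu)=N_0(\lambda,\mu',\mu,\nu)$, so the operators $F_\mu$ commute with one another.

Let $\CZ\subset\CF$ be the unital subalgebra generated by the $\chi_\omega$, where $\omega$ runs over the fundamental weights in $\Pl$ with $E_\omega=0$. For such $\omega$, multiplication by $\chi_\omega$ is $F_\omega$. Hence every $E_\mu$ is $\CZ$-linear, and it vanishes on $\CZ$ because $E_\mu1=0$. By (R3) and Lemma \ref{fourier}(1), the characters of the fundamental weights in $\Pl$ generate $\CF$. So it is enough to prove that $E_\omega=0$ for all of these weights.

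Suppose not, and choose a fundamental weight $\omega\in\Pl$ with $E=E_\omega\neq0$ whose level $m$ is as small as possible. Since $\ell\geq1$, every $\lambda\in\Pl$ has a positive label, so \eqref{support} forces $m\geq3$. This is already a contradiction unless $\fg_\sigma$ is $G_2$ or $F_4$.

Choose $\lambda,\nu\in\Pl$ with $(E\chi_\lambda,\chi_\nu)\neq0$ and with $\lambda+\nu$ minimal in the dominance order. Write $\lambda$ as a sum of fundamental weights. Let $\lambda^\circ$ be the sum of the terms of level at least $m$, and let $f$ be the product of the characters of the remaining terms. Define $\nu^\circ$ in the same way. We have $f\in\CZ$ by the choice of $m$. By (R3) and the minimality of $\lambda+\nu$,
\[
0\neq(E\chi_\lambda,\chi_\nu)=\big(E(f\chi_{\lambda^\circ}),\chi_\nu\big)=(f\cdot E\chi_{\lambda^\circ},\chi_\nu).
\]
Thus $E\chi_{\lambda^\circ}\neq0$, and by symmetry $E\chi_{\nu^\circ}\neq0$. In particular $\lambda^\circ$ and $\nu^\circ$ are both nonzero. On the other hand, \eqref{support} shows that each fundamental weight occurs at most $m-2$ times in $\lambda^\circ+\nu^\circ$.

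For $G_2$ we have $m=3$, and there is only one fundamental weight of level at least $3$. It cannot occur in both $\lambda^\circ$ and $\nu^\circ$, which is a contradiction.

For $F_4$, either $m=3$ and $\{\lambda^\circ,\nu^\circ\}=\{c,d\}$, or $m=4$ and $\lambda^\circ=\nu^\circ=d$. In both cases $E\chi_\omega\neq0$. By \eqref{F4} we have $\chi_{(m-1)a}\in\pm\chi_\omega+\CZ$, and therefore
\[
E\chi_{(m-1)a}\neq0.
\]
If $(m-1)a\in\Pl$, this contradicts \eqref{support}, because $(m-1)a$ has a label equal to $m-1$. Otherwise $m\leq\ell<2(m-1)$, so $(m,\ell)$ is $(3,3)$, $(4,5)$ or $(4,4)$. By \eqref{dot} we have $s_0\star(ja)=(\ell+1-j)a$. In these three cases Lemma \ref{fourier}(3) gives, respectively,
\[
\chi_{2a}=0,\qquad\chi_{3a}=0,\qquad\chi_{3a}=-\chi_{2a}\in\CZ.
\]
Each of these implies $E\chi_{(m-1)a}=0$, and this contradiction proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
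After adding labels $0$, we may assume that $k\geq3$. The $\chi_\mu$, $\mu\in\Pl$, form an orthonormal basis of $\CF$. So Theorem \ref{threepoint} and \eqref{split} give, by induction on $k$,
\[
N_0(\lambda_1,\dots,\lambda_k)=(\chi_{\lambda_1}\cdots\chi_{\lambda_k},1).
\]
Applying \eqref{genus} $g$ times, and then Lemma \ref{fourier}(1), we find
\[
N_g(\lambda_1,\dots,\lambda_k)
=\Big(\chi_{\lambda_1}\cdots\chi_{\lambda_k}\Big(\sum_{\mu\in\Pl}\chi_\mu^2\Big)^g,1\Big)
=\sum_{t\in\Treg/W_\sigma}\chi_{\lambda_1}(t)\cdots\chi_{\lambda_k}(t)\Big(\frac{|\Tl|}{\Delta_\sigma(t)}\Big)^{g-1}.
\]
This is formula \eqref{formula}.\qed

\subsection{The sign for $sl_{2n+1}$}
The following example shows that the factor $\eta$ is needed.

\begin{example}\label{counter}
Take $\fg=sl_3$ and $\ell=2$, and label three points of $\bbP^1$ by $\theta$. The automorphism $\sigma$ of $\fg$ sends $e_\theta$ to $-e_\theta$. So the operator on $V_\theta=\fg$ that fixes the highest weight vector is the negative of this automorphism. We have $\theta(1)=\theta(2)=1$ and $\theta(0)=0$, so by Lemma \ref{three} the space of conformal blocks is $\fh/\bbC\check\theta$. The automorphism exchanges $\check\alpha_1$ and $\check\alpha_2$, and thus acts on this line by $-1$. Hence
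\[
\tr\big(\sigma\,|\,V_{\theta,\theta,\theta}(\bbP^1,0,1,\infty)\big)=1.
\]
On the other side, $\fg_\sigma=sl_2$, the weight $\theta$ is its fundamental weight, and $T_{\sigma,2}$ is the group of fifth roots of unity. Without the factor $\eta(3\theta)=-1$, the right side of \eqref{formula} would be
\[
\frac1{10}\sum_{\zeta^5=1}(\zeta+\zeta^{-1})^3(2-\zeta^2-\zeta^{-2})=-1.
\]
\end{example}

The comparison of $sl_{2n+1}$ with $sp_{2n}$ in \cite{Ho1} concerns odd levels only, so by Remark \ref{signremark} it is unaffected.

\end{document}
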